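\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\EO}{\mathcal{EO}}
\newcommand{\dbar}{\bar\partial}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title[A Leray Theorem for Parameterised Coverings]
{A Leray Theorem for\\ Smoothly Parameterised \v{C}ech Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Eastwood, and Gindikin compute analytic cohomology from a covering
parameterised by a manifold, provided that the total space of the covering is a
Cartan manifold. We remove this proviso. If the coefficients may be
hyperfunctions of the parameter, it is enough that each member of the covering
be acyclic. The covering may also be replaced by any real-analytic foliation
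with embedded Stein leaves. With smooth or distribution coefficients these
statements are false, and we find the exact condition under which smooth
coefficients suffice for every parameterisation of a covering.
\end{abstract}
\maketitle

\section{Introduction}
Leray's theorem computes the analytic cohomology of a complex manifold $Z$ from
any open covering whose finite intersections are acyclic. Many natural
coverings $\{U_\xi\}$ are indexed by a manifold~$\Xi$, and for these Gindikin
proposed to replace \v{C}ech cochains by differential forms on $\Xi$ with
coefficients holomorphic on~$U_\xi$. Bailey, Eastwood, and Gindikin~\cite{beg}
proved that such forms compute $H^p(Z,\cO)$ under two hypotheses. One is
topological: for each $z\in Z$ the set $\{\xi: z\in U_\xi\}$ should be
contractible. The other is analytic: the total space of the covering should be
a Cartan manifold. This asks not only that each $U_\xi$ be Stein but also that
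holomorphic hulls be controlled as $\xi$ varies. Leray's theorem needs no such
uniformity.

Our aim is to do without it here as well. For the smooth forms of~\cite{beg}
this is impossible, and distributions are no remedy. With hyperfunctions of the
parameter, however, acyclicity of the individual sets $U_\xi$ is enough
(Theorem~\ref{leray}). In the general setting of~\cite{beg}, where the covering
is replaced by a foliation, we need only that the data be real-analytic and the
leaves be embedded and Stein (Theorem~\ref{general}). We also determine how far
smooth coefficients can be taken. They suffice under a Runge condition that is
more general than the Cartan condition and, whenever this condition fails, they
give the wrong answer after a change of parameter (Theorem~\ref{smooth}).

The analytic basis of~\cite{beg} is Jurchescu's vanishing theorem~\cite{j}.
Recent work on families of Stein manifolds retains a uniformity hypothesis:
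Forstneri\v{c} and Sigur{\dh}ard\'ottir~\cite{fs} prove an Oka--Weil theorem and
solve the $\dbar$-equation for \emph{tame} families, namely those with upper
semicontinuous hulls. El~Kacimi Alaoui~\cite{ek} had asked whether the leafwise
$\dbar$-equation is solvable whenever the leaves are closed and Stein. Ji and
Yao~\cite{jy} showed that it is not, even in $L^1_{\mathrm{loc}}$. Our main
analytic result, Theorem~\ref{vanishing}, gives a positive answer in
hyperfunctions for real-analytic foliations. The case of a product is classical
(cf.~\cite{ik,kkk}), as is the solvability in hyperfunctions of a single
constant coefficient equation on any open set~\cite{k}. For coverings indexed
by a complex manifold, there are the holomorphic theory of~\cite{egw} and
Lempert's holomorphic \v{C}ech cochains~\cite{le}.

The results on coverings are stated in~\S\ref{formulation}. The vanishing
theorem is stated in~\S\ref{mixed}, applied in~\S\ref{gen}, and proved
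in~\S\ref{proof}. Smooth coefficients are treated in~\S\ref{smoothproof}. The
passage from vanishing to cohomology in~\S\ref{gen} is taken from~\cite{beg}.

\section{Formulation for coverings}\label{formulation}
All manifolds are Hausdorff and second countable. Let $E$ be a holomorphic
vector bundle on~$Z$. An open set $U\subseteq Z$ is \emph{$E$-acyclic} if
$H^q(U,E)=0$ for all $q\geq1$. As in~\cite{beg}, a covering
$\{U_\xi\}_{\xi\in\Xi}$ is \emph{smoothly parameterised} if $\Xi$ is a manifold
and
$$M=\{(\xi,z)\in\Xi\times Z: z\in U_\xi\}$$
is open. Write $\eta:M\to Z$ and $\tau:M\to\Xi$ for the projections and set
$B_E^p=\tau^*\Lambda_\Xi^p\otimes\eta^*E$. A fibre of $\eta$ is \emph{acyclic}
if it has the complex cohomology of a point.

Let $\EO(B_E^p)$ be the sheaf of smooth sections of $B_E^p$ that are
holomorphic in~$z$. Fix any real-analytic structure on $\Xi$ compatible with
its smooth structure, and let $\BO(B_E^p)$ be the sheaf of hyperfunction
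sections that are holomorphic in~$z$. Exterior differentiation in $\xi$, written
$d_\eta$, gives complexes
$$\Gamma(M,\EO(B_E^\bullet))\subseteq\Gamma(M,\BO(B_E^\bullet)).$$
For trivial $E$, the smaller one is the complex of~\cite{beg}. Recall that $M$
is \emph{Cartan} if the functions in $\Gamma(M,\EO)$ separate points, give
local coordinates, and give every compact set a compact hull.

\subsection{First example}\label{first}
Let $Z=\C^2\setminus\{0\}$ and $\Xi=\R$, with
$$U_\xi=\{z_1\neq0\}\ \ (\xi<0),\qquad U_0=\{z_1z_2\neq0\},\qquad
U_\xi=\{z_2\neq0\}\ \ (\xi>0).$$
Each $U_\xi$ is Stein, $M$ is open, and the fibres of $\eta$ are intervals. Let
$f\in\Gamma(M,\EO)$. By Cauchy's formula, the restriction of $f$ to $\xi>0$
extends smoothly to $[0,\infty)\times\{z_2\neq0\}$, and similarly for $\xi<0$.
Hence $\int_0^\xi f(t,z)\,dt$ lies in $\Gamma(M,\EO)$, and the smooth complex
has no first cohomology. But $H^1(Z,\cO)$ is infinite-dimensional. The complex
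lacks cocycles such as $\delta(\xi)\,d\xi/z_1z_2$.

\subsection{Second example}\label{second}
Given any finite open covering $U_1,\ldots,U_N$ of~$Z$, put
$$\textstyle\Xi=\{\xi\in\R^N:\sum\xi_i=0\},\qquad
U_\xi=\bigcap_{\xi_i\geq0}U_i.$$
Then $M$ is open and the fibres of $\eta$ are convex. The sets $U_\xi$ are
$E$-acyclic exactly when the original covering satisfies Leray's hypothesis.
The case $N=2$ includes~\S\ref{first}, so $M$ need not be Cartan even when the
$U_i$ are Stein.

\medbreak

Our main result on coverings applies to both examples.

\begin{thm}\label{leray}
Let $\{U_\xi\}$ be a smoothly parameterised covering of~$Z$. If every $U_\xi$
is $E$-acyclic and $\eta$ has acyclic fibres, then
$$H^p(Z,E)\cong H^p(\Gamma(M,\BO(B_E^\bullet)))\quad\mbox{for all }p.$$
\end{thm}

To say when smooth coefficients will do, we introduce a Runge condition.
\begin{itemize}
\item[(R)] For each $a\in\Xi$ and each compact $K\subset U_a$, there is a
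neighbourhood $V$ of $a$ such that, for all $\xi\in V$, we have
$K\subset U_\xi$ and every element of $\Gamma(U_a,E)$ is a uniform limit on $K$
of elements of $\Gamma(U_\xi,E)$.
\end{itemize}
A \emph{change of parameter} is a continuous map of manifolds $g:\Xi'\to\Xi$
such that $g^{-1}(V)\to V$ is a homotopy equivalence for every open
$V\subseteq\Xi$. It produces a smoothly parameterised covering
$\{U_{g(\xi')}\}$ with the same members, and the fibres of $\eta$ keep their
homotopy type. The hypotheses of Theorem~\ref{leray} and condition (R) are both
inherited by the new covering.

\begin{thm}\label{smooth}
Assume the hypotheses of Theorem~\ref{leray}.
\begin{itemize}
\item[(a)] If {\rm(R)} holds, then
$H^p(Z,E)\cong H^p(\Gamma(M,\EO(B_E^\bullet)))$ for all~$p$.
\item[(b)] If {\rm(R)} fails, then after a suitable change of parameter there is
a smooth cocycle, of degree greater than $\dim_\C Z$, that is not the coboundary
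of any form with distribution coefficients holomorphic in~$z$.
\item[(c)] If $E$ is the trivial line bundle and every $U_\xi$ is Stein, then
{\rm(R)} holds if and only if $M$ is Cartan.
\end{itemize}
\end{thm}

Thus (R) is necessary and sufficient for the smooth complex to compute
$H^\bullet(Z,E)$ for every parameterisation. By (b), Theorem~\ref{leray} is
false with distributions in place of hyperfunctions. By (c), part (a) contains
\cite[Theorem~1]{beg}. It is strictly more general: if $\dim Z\geq2$ and we pull
back a covering as in~\cite{beg} to the blow-up of $Z$ at a point, then
acyclicity and (R) persist, although some members now contain compact curves.
Part (c) is a counterpart of the characterisation of tameness in
\cite[Corollary~6.4]{fs}.

\section{Hyperfunctions on mixed manifolds}\label{mixed}
A real-analytic \emph{mixed manifold} is modelled on $\R^m\times\C^n$, with
real-analytic transition maps $(\xi,z)\mapsto(h(\xi),w(\xi,z))$ holomorphic
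in~$z$. It is therefore foliated by complex manifolds. A vector bundle on it is
\emph{partially holomorphic} if its transition functions are real-analytic and
holomorphic in~$z$. For such a bundle $E$, let $\cB^{0,q}(E)$ be the flabby
sheaf of $E$-valued hyperfunction $(0,q)$-forms along the leaves. These sheaves
form a complex under the leafwise~$\dbar$, whose kernel in degree zero we write
as $\BO(E)$.

\begin{thm}\label{vanishing}
The complex $\Gamma(M,\cB^{0,\bullet}(E))$ is exact in positive degrees in each
of the following cases.
\begin{itemize}
\item[(A)] $M$ is a real-analytic mixed manifold whose leaves are embedded and
Stein, and $E$ is any partially holomorphic bundle.
\item[(B)] $M$ is the total space of a smoothly parameterised covering by
$E_0$-acyclic sets, and $E=B_{E_0}^p$.
\end{itemize}
\end{thm}
\noindent The leaves in (A) need not be closed and may have holonomy.

We recall the local theory, for which see~\cite{ik,kkk,skk}. For compact
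$Q\subset\R^m$, the hyperfunctions supported in $Q$ form the nuclear Fr\'echet
space $\cA'(Q)$ of analytic functionals carried by~$Q$. Its topology is given
by the seminorms
$$\sup\{|t(\phi)|:\phi\in\cO(\Omega),\ |\phi|\leq1\},$$
where $\Omega$ runs through the neighbourhoods of $Q$ in~$\C^m$. When $\Omega$
is the open polydisc $P(a,\epsilon)$ of centre $a$ and radius~$\epsilon$, we
write this seminorm as $\|t\|_{a,\epsilon}$. We let hyperfunctions transform as
functionals in the variables~$\xi$. This amounts to twisting $E$ by the
partially holomorphic line bundle of transverse densities, which is harmless.
Two facts will be needed.

\smallskip
(F1) \emph{For $D\subseteq\C^n$ Stein and open, the hyperfunction
$(0,\bullet)$-forms on $\R^m\times D$ supported in $Q\times D$ resolve the space
$\cO(D;\cA'(Q))$ of holomorphic maps $z\mapsto t_z\in\cA'(Q)$.}
Indeed, their $q^{\mathrm{th}}$ cohomology is
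$H^{m+q}_{Q\times D}(\C^m\times D,\cO)$. A relative \v{C}ech complex for this
group is the completed tensor product of $\cO(D)$ with one for
$H_Q^\bullet(\C^m,\cO)$. The latter has cohomology $\cA'(Q)$ in degree $m$ and
none elsewhere, and tensoring with $\cO(D)$ is exact.

\smallskip
(F2) \emph{For small $Q$, and locally uniformly in $z$, a change of chart and
frame acts continuously on these holomorphic maps $t\mapsto t'$. If it fixes the
transverse coordinate~$a$, then for each $\epsilon>0$ there are $\delta,C>0$
such that
$$\textstyle\|t'_{z'}\|_{a,\epsilon}\leq C\sup_\zeta\|t_\zeta\|_{a,\delta}
\quad\mbox{whenever }Q\subset P(a,\delta),$$
where $\zeta$ ranges over a small torus about the point corresponding to $z'$.}
Indeed, if $\xi=h(\xi')$ and $z=w(\xi',z')$, then Cauchy's formula applied to
the defining \v{C}ech cochains gives
$$t'_{z'}(\phi)=\frac1{(2\pi i)^n}\oint t_\zeta\!\left(
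\frac{\phi(\xi')}{\prod_j(\zeta_j-w_j(\xi',z'))}\right)d\zeta,
\qquad\xi'=h^{-1}(\xi).$$
A change of frame only inserts a holomorphic matrix factor.

\smallskip
Acyclicity will be used through the next lemma, which is an application of the
open mapping theorem. For a Fr\'echet space $G$, write $\cO(E;G)$ for the sheaf
of holomorphic sections of $E$ with coefficients in~$G$.

\begin{lemma}\label{semiglobal}
Let $U$ be an $E$-acyclic complex manifold and let $W'\Subset U$ be open. Every
sufficiently large open $W\Subset U$ has the following properties.
\begin{itemize}
\item[(i)] Each element of $\Gamma(W,E)$ is a uniform limit on $\overline{W'}$
of elements of $\Gamma(U,E)$.
\item[(ii)] The restriction $H^q(W,\cO(E;G))\to H^q(W',\cO(E;G))$ is zero for all
$q\geq1$ and all Fr\'echet spaces~$G$.
\end{itemize}
\end{lemma}
\begin{proof}
On $U$, the operator $\dbar$ maps smooth $(0,q)$-forms onto closed
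$(0,q+1)$-forms, and so is open. Hence, for each continuous seminorm $p$, there
is another, $p^*\geq p$, such that
$$\inf\{p(u):\dbar u=f\}\leq p^*(f)$$
for all closed $f$ of positive degree. Let $p$ be the supremum norm on
$\overline{W'}$. Take $W$ to contain a compact set $K$ such that $p^{**}$
vanishes on forms that are zero near~$K$.

Let $f$ be a closed $(0,q)$-form on~$W$, and extend it smoothly from a
neighbourhood of $K$ to a form $\tilde f$ on~$U$. Then
$p^{**}(\dbar\tilde f)=0$, so there are closed forms $f_\nu$ on $U$ with
$p^*(f_\nu-\tilde f)<2^{-\nu}$. For $q=0$ this proves~(i). For $q\geq1$, solve
$\dbar u_0=f_1$ and $\dbar u_\nu=f_{\nu+1}-f_\nu$ with $\sum p(u_\nu)<\infty$.
On $W'$ the form $f$ then has the continuous primitive $\sum u_\nu$, and
therefore a smooth one.

So the Fr\'echet space of pairs $(f,u)$, with $f$ closed on $W$ and $\dbar u=f$
on~$W'$, maps onto the space of closed forms on~$W$. Completed tensor product
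with $G$ preserves this surjection. By nuclearity, the result is (ii) for the
Dolbeault complex with coefficients in~$G$.
\end{proof}

\section{General formulation and proof}\label{gen}
Let $M$ be a real-analytic mixed manifold, and let $\eta:M\to Z$ be a
real-analytic surjective submersion that is holomorphic on the leaves. Let
$\Lambda_M^{1,0}$ be the bundle spanned locally by the $d\xi_j$ and~$dz_k$.
Following~\cite{beg}, put
$$B^1=\Lambda_M^{1,0}/\eta^*\Lambda_Z^{1,0},\qquad
A^1=\Lambda_M^1/\eta^*\Lambda_Z^{1,0}.$$
For a holomorphic bundle $E$ on~$Z$, set $B_E^p=\Lambda^p(B^1)\otimes\eta^*E$
and $A_E^p=\Lambda^p(A^1)\otimes\eta^*E$. The bundles $B_E^p$ are partially
holomorphic, and for a covering they are those of~\S\ref{formulation}. The
exterior derivative makes $\cB(A_E^\bullet)$, the hyperfunction sections of
$A_E^\bullet$, into a complex containing $\BO(B_E^\bullet)$ as a subcomplex.

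\begin{thm}\label{general}
If the leaves of $M$ are embedded and Stein and the fibres of $\eta$ are
acyclic, then
$$H^p(Z,E)\cong H^p(\Gamma(M,\BO(B_E^\bullet)))\quad\mbox{for all }p.$$
\end{thm}
\begin{proof}[Proof of Theorems~\ref{leray} and~\ref{general}]
Locally, $\eta$ is a projection $\R^l\times Z\to Z$, with coordinates $(t,z)$,
and the differential of $A_E^\bullet$ is $d_t+\dbar_z$. Compatibility complexes
with constant coefficients are exact in hyperfunctions on convex open
sets~\cite{k}. Hence $\cB(A_E^\bullet)$ is a flabby resolution of
$\eta^{-1}\cO(E)$. Buchdahl's theorem~\cite{b} says that, for a surjective
submersion with acyclic fibres, $H^p(Z,E)\to H^p(M,\eta^{-1}\cO(E))$ is an
isomorphism. Thus $\Gamma(M,\cB(A_E^\bullet))$ computes $H^\bullet(Z,E)$.

Now filter this complex by means of the exact sequence
$$0\to B^1\to A^1\to\Lambda_M^{0,1}\to0.$$
The graded pieces are the complexes $\Gamma(M,\cB^{0,\bullet}(B_E^p))$. By
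Theorem~\ref{vanishing}, they have cohomology only in degree zero. Therefore
the inclusion of $\Gamma(M,\BO(B_E^\bullet))$ in $\Gamma(M,\cB(A_E^\bullet))$
is an isomorphism on cohomology.
\end{proof}

A Cartan manifold has closed Stein leaves, so for real-analytic data
Theorem~\ref{general} has weaker hypotheses than \cite[Theorem~4]{beg}. Real
analyticity is used to define the complex, and we make no claim for foliations
that are only smooth. For coverings it is no restriction.

The word `embedded' cannot be omitted. Let $M=Z$ be a two-dimensional complex
torus, foliated by the translates of an injectively immersed complex line, and
let $\eta$ be the identity. The leaves are Stein, but $B^1$ has rank one whereas
$H^2(Z,\cO)\neq0$.

\section{Proof of the vanishing theorem}\label{proof}
Flabbiness will let us treat one set of leaves at a time and cut a section into
pieces with small transverse support. Each piece is then approximated by
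transverse derivatives of delta functions on a single leaf. Since these are
defined on all of~$M$, hulls in different leaves never have to be compared.

\subsection{Reduction to a stratum}
A \emph{stratum} in a mixed manifold is a closed set $S$ together with a map
$\tau:S\to F$, where $F$ is a closed subset of an open set $T\subseteq\R^m$,
subject to the following requirement. The set $S$ is covered by \emph{adapted}
charts $V\times D\subseteq T\times\C^n$, in which $S=(F\cap V)\times D$ and
$\tau=\xi$.

Call an open set \emph{saturated} if it is a union of leaves in case (A), or of
fibres of $M\to\Xi$ in case~(B). We claim that if $\Omega\neq M$ is saturated
and open, then there is a saturated open set $M'$ in which
$S=M'\setminus\Omega$ is a non-empty stratum. In case (B), take for $M'$ the
part of $M$ over a suitable coordinate patch $T\subseteq\Xi$. There $E$ is a sum
of copies of~$\eta^*E_0$.

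In case (A), take a small real-analytic transversal $T$ meeting
$M\setminus\Omega$ and put $F=T\setminus\Omega$. Let $F_j$ consist of the points
$x\in F$ whose leaf contains no point $y\in T$ with $0<|x-y|<1/j$. The
existence of such a $y$ is an open condition on~$x$, by holonomy, so $F_j$ is
closed. As the leaves are embedded, $F=\bigcup F_j$. By Baire's theorem we may
shrink $T$ so that $F$ is non-empty and meets each leaf at most once. Let $M'$
be the union of the leaves through~$T$, and let $\tau$ send a point of $S$ to
the point of $F$ on its leaf. Holonomy along leafwise paths to $T$ supplies
adapted charts, and the claim follows.

It now suffices to prove this statement:
\begin{itemize}
\item[$(*)$] On $M'$, a closed $(0,q)$-form supported in~$S$, with $q\geq1$, has
a primitive supported in~$S$.
\end{itemize}
Indeed, given a closed form $f$ on~$M$, Zorn's lemma provides a primitive $u$ on
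a saturated open set $\Omega$ that extends to no larger such set. Suppose
$\Omega\neq M$. Extend $u$ from $\Omega\cap M'$ to a form $\tilde u$ on $M'$ by
flabbiness. Then $f-\dbar\tilde u$ is supported in~$S$, and $(*)$ extends $u$
to a primitive on $\Omega\cup M'$, a contradiction.

For the rest of this section we write $M$ for~$M'$. All forms are supported
in~$S$, all compact sets $K$ and $L$ lie in~$S$, and `section' means section of
$\BO(E)$. A form lies \emph{over} $C\subseteq F$ if it is supported in
$\tau^{-1}(C)$.

Choose adapted charts $V_l\times D_l$, $l\geq1$, each relatively compact in a
larger one, and open sets $V_l'\Subset V_l$ such that the $V_l'\times D_l$
cover~$S$. Fix frames for $E$ on the larger charts. Put
$$K_k=S\cap\bigcup_{l\leq k}\overline{V_l}\times\overline{D_l},\qquad
\|t\|^l_{a,\epsilon}=\sup_{z\in D_l}\|t_z\|_{a,\epsilon},$$
where the seminorm is computed in the $l^{\mathrm{th}}$ chart, for sections
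over compact subsets of $V_l\cap P(a,\epsilon)$. Every compact subset of $S$
lies in some~$K_k$.

\subsection{Near one leaf}
\begin{lemma}\label{local}
Let $a\in\tau(S)$, $k\geq1$, and $\epsilon>0$. There are a compact set
$L\supseteq K_k$ and a compact neighbourhood $Q_a$ of $a$ in $F$ such that the
following hold for every compact $Q\subseteq Q_a$.
\begin{itemize}
\item[(i)] A closed form of positive degree, defined near $L$ and lying
over~$Q$, has a primitive near $K_k$ lying over~$Q$.
\item[(ii)] If $s$ is a section near $L$ lying over~$Q$, there are sections
$\tilde s$ on $M$ lying over $\{a\}$ for which $\|s-\tilde s\|^l_{a,\epsilon}$
is arbitrarily small, simultaneously for all $l\leq k$ with $a\in V_l$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Y=\tau^{-1}(a)$, a closed submanifold of~$M$. We first find a retraction
$r$ of a neighbourhood of $Y$ onto~$Y$, holomorphic on the leaves, with
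$E\cong r^*(E|_Y)$. In case (B) it is the projection. In case (A), complexifying
$\xi$ embeds $M$ in a complex manifold $\widetilde M$ to which $E$
extends~\cite{af}. By Siu's theorem~\cite{siu}, the Stein submanifold $Y$ has a
Stein neighbourhood in $\widetilde M$ with a holomorphic retraction $r$
onto~$Y$. By Cartan's Theorem~B, the identity of $E|_Y$ extends to a
homomorphism $r^*(E|_Y)\to E$, and this is invertible near~$Y$.

Choose open sets $K_k\cap Y\subset W'\Subset W\Subset Y$ as in
Lemma~\ref{semiglobal}. In case (A), take $W$ Stein and Runge. Cover
$\overline W$ by finitely many adapted charts whose leafwise coordinate is~$r$.
For small $Q_a$, the map $(\tau,r)$ identifies a compact piece of $S$ with
$Q_a\times\overline W$, and $K_k\cap\tau^{-1}(Q_a)\subset Q_a\times W'$. Let $L$
be the union of this piece and~$K_k$. We shall shrink $Q_a$ finitely many more
times.

The forms supported along $Q\times W$ push forward under $r$ to a complex of
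flabby sheaves on~$W$. By (F1), it resolves a sheaf~$\cG$. The sections of $\cG$
are holomorphic families of $E$-valued analytic functionals on the complexified
fibres $r^{-1}(z)$, carried by the copy of $Q$ in each fibre. In case (B) we
have $\cG=\cO(E|_W;\cA'(Q))$. In case (A), holonomy may twist $\cG$, but we
claim it is a direct summand of a sheaf of this form.

Let $I\subset\cO_{\C^m,a}$ be the ideal of germs that vanish on~$F$. The
transverse coordinates of two adapted charts differ by a germ $h$ that fixes $F$
pointwise. Hence $h^*I=I$, and the components of $h(\xi)-\xi$ lie in~$I$. It
follows that, near any compact part of $Y$ in~$\widetilde M$, the ideal $I$
generates a coherent ideal sheaf $\mathcal I$ vanishing on~$S$, and the local
coordinates $\xi$ agree modulo~$\mathcal I$. Apply Theorems A and B on a Stein
neighbourhood of~$\overline W$. We obtain a holomorphic map $\phi$ congruent to
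each $\xi$ modulo~$\mathcal I$, and generators $\psi_1,\ldots,\psi_e$ for
$\mathcal I$ near~$\overline W$. Near $\overline W$, the map
$$\Phi=(\phi,\psi)\quad\mbox{with values in }\C^{m+e}$$
equals $(\tau,0)$ on~$S$, and the components of $\Phi-(a,0)$ generate the ideal
of~$Y$. In particular, $\Phi$ immerses the fibres of $r$ along~$\overline W$.

Choose a holomorphic complement $\nu$ to $d\Phi(\ker dr)$ in the trivial bundle
$\C^{m+e}$, over a Stein neighbourhood of $\overline W$ in~$Y$. The map
$(y,v)\mapsto(\Phi(y)+v,r(y))$, with $v\in\nu_{r(y)}$, is biholomorphic
near~$\overline W$. Its inverse provides maps $\rho_z$ from a neighbourhood of
$(a,0)$ to $r^{-1}(z)$, holomorphic in all variables, with
$\rho_z\circ\Phi=\mathrm{id}$ on $r^{-1}(z)$. Pushing functionals forward fibre
by fibre gives sheaf homomorphisms
$$\cG\stackrel{\Phi_*}{\longrightarrow}\cO(E|_W;\cA'(Q\times\{0\}))
\stackrel{\rho_*}{\longrightarrow}\cG,\qquad\rho_*\Phi_*=\mathrm{id}.$$
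This proves the claim. In case (B), take $e=0$ and let both maps be the
identity.

By Lemma~\ref{semiglobal}(ii), $H^q(W,\cG)\to H^q(W',\cG)$ is zero for
$q\geq1$. The resulting primitive, supported along $Q\times W'$, extends by zero
to a neighbourhood of~$K_k$. This proves~(i).

For (ii) we may take $Q=Q_a$. By (F2) and compactness, there are $\delta,C>0$
such that
$$\|\rho_*\sigma\|^l_{a,\epsilon}\leq C\sup_{z\in W'}\|\sigma_z\|_{(a,0),\delta}$$
for the relevant~$l$, provided $Q_a\subset P(a,\delta)$. Shrink $Q_a$
accordingly. Let $\sigma=\Phi_*s$, and let $\sigma_j$ be the family of
functionals that applies $\sigma$ to the Taylor polynomial of degree $j$ at
$(a,0)$. Taylor series of functions bounded by $1$ on a polydisc converge
uniformly on compact subsets, at a rate independent of the function. Hence
$\|s-\rho_*\sigma_j\|^l_{a,\epsilon}\to0$.

Now $\rho_*\sigma_j$ lies over $\{a\}$ and has order at most~$j$. It is thus a
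holomorphic section over $W$ of the finite rank bundle $E|_Y\otimes(J^j)^*$,
where $J^j$ consists of the $j$-jets along $Y$ of functions on the fibres
of~$r$. It is a uniform limit on $\overline{W'}$ of holomorphic sections over
all of~$Y$. In case (A) this is the Oka--Weil theorem. In case (B) it is
Lemma~\ref{semiglobal}(i), since $J^j$ is trivial. As $Y$ is closed, these
approximants define sections $\tilde s$ on $M$ lying over~$\{a\}$. For fixed
$j$, (F2) turns uniform convergence into convergence in our seminorms.
\end{proof}

\subsection{Near a compact set}
\begin{lemma}\label{cut}
Let $K$ be compact, and let $C,C_0,\ldots,C_N$ be closed in~$F$.
\begin{itemize}
\item[(a$_q$)] For $q\geq1$, there is a compact $L\supseteq K$ such that every
closed $(0,q)$-form near $L$ lying over $C$ has a primitive near $K$ lying
over~$C$.
\item[(b$_q$)] For $q\geq0$, there is a compact $L\supseteq K$ such that every
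closed $(0,q)$-form near $L$ lying over $\bigcup C_i$ is, near~$K$, a sum of
closed forms $f_i$ lying over~$C_i$.
\end{itemize}
\end{lemma}
\begin{proof}
We use descending induction on~$q$, for all $K$ and all closed sets at once.
Statement (a$_{n+1}$) is trivial.

Assume (a$_{q+1}$). For (b$_q$) it is enough, by iteration, to treat two sets.
Flabbiness gives $f=g_0+g_1$, with $g_i$ over $C_i$ but perhaps not closed. The
form $\dbar g_0=-\dbar g_1$ lies over $C_0\cap C_1$. If $L$ is large, it equals
$\dbar v$ near $K$ with $v$ over $C_0\cap C_1$. Take $f_0=g_0-v$ and
$f_1=g_1+v$.

Assume (b$_q$) with $q\geq1$. We may suppose $K=K_k$. Cover $\tau(K)$ by the
interiors in $F$ of finitely many sets $Q_1,\ldots,Q_N$ from Lemma~\ref{local},
and let $K'$ be the union of the associated compact sets. Apply (b$_q$) to
$K'$, with $C_i=C\cap Q_i$ and $C_0=C\setminus\bigcup\operatorname{int}Q_i$.
Near $K$, the piece $f_0$ vanishes and the others have primitives by
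Lemma~\ref{local}(i). This proves~(a$_q$).
\end{proof}

\subsection{Passage to the limit}
We now prove~$(*)$. Let $f$ be a closed $(0,q)$-form. By Lemma~\ref{cut}, it has
a primitive $u_k$ near $L_k$, for any increasing sequence of compact sets
$L_k\supseteq K_k$. Put $s_k=u_{k+1}-u_k$.

Suppose $q\geq2$. If the $L_k$ are large enough, then $s_k=\dbar w_k$
near~$K_k$, and by flabbiness we may take $w_k$ to be defined on~$M$. The forms
$u_k-\dbar(w_1+\cdots+w_{k-1})$ then patch to give the required primitive.

Suppose $q=1$. For each $k$, apply Lemma~\ref{local} with $\epsilon=1/k$ at
every $a\in\tau(K_k)$. Take $Q_a\subset P(a,1/k)$ so small that, for each
$l\leq k$,
$$Q_a\subset V_l\ \mbox{ if }a\in V_l,\qquad
Q_a\cap\overline{V_l'}=\emptyset\ \mbox{ if }a\notin V_l.$$
Select finitely many of these sets, $Q_{ki}$ with centres $a_{ki}$, whose
interiors cover $\tau(K_k)$. Choose $L_k$ by Lemma~\ref{cut}(b$_0$), just as in
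the last paragraph of its proof. We can then cut $s_k$ into sections lying over
the $Q_{ki}$, plus one that vanishes near~$K_k$, and apply
Lemma~\ref{local}(ii) to each. The result is that, near~$K_k$,
\begin{equation}\label{small}
s_k=\tilde s_k+\sum_it_{ki},\qquad
\sum_{i\,:\,a_{ki}\in V_l}\|t_{ki}\|^l_{a_{ki},1/k}<2^{-k}\quad(l\leq k),
\end{equation}
where $\tilde s_k$ is a section on $M$ and $t_{ki}$ lies over~$Q_{ki}$. Put
$v_k=u_k-\tilde s_1-\cdots-\tilde s_{k-1}$, so that $\dbar v_k=f$ and
$v_{k+1}-v_k=\sum_it_{ki}$ near~$K_k$. On $V_l'\times D_l$ define
\begin{equation}\label{series}
u=v_l+\sum_{k\geq l}\ \sum_{i\,:\,a_{ki}\in V_l}t_{ki}.
\end{equation}
The omitted terms, with $a_{ki}\notin V_l$, vanish on this set.

Consider any subseries of~(\ref{series}) and any compact $Q$ containing the
$Q_{ki}$ that occur in it. Each complex neighbourhood of $Q$ contains all but
finitely many of the corresponding polydiscs $P(a_{ki},1/k)$. So,
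by~(\ref{small}), the subseries converges absolutely in $\cO(D_l;\cA'(Q))$.
Taking $Q=F\cap\overline{V_l}$ shows that $u$ is well defined on
$V_l'\times D_l$, is supported in~$S$, and satisfies $\dbar u=f$. It also
follows that, over an open set $O\subseteq F$, we may discard all the terms with
$Q_{ki}\cap O=\emptyset$, because their sum is carried by the complement of~$O$.

It remains to compare the definitions in two charts near a common point
$x\in S$. Since $v_{k+1}-v_k=\sum_it_{ki}$, we need only compare the tails
$k\geq k_0$. Let $Q$ be a small compact neighbourhood of $\tau(x)$ in~$F$. For a
smaller neighbourhood $O$ and large $k_0$, every $Q_{ki}$ with $k\geq k_0$ that
meets $O$ lies in~$Q$. Discard the other terms. What is left is the same series
in both charts, and it converges with values in $\cA'(Q)$ in each. By the
continuity in (F2), the two sums agree near~$x$. Thus $u$, extended by zero
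off~$S$, is defined on~$M$. This proves $(*)$ and Theorem~\ref{vanishing}.\qed

\section{Smooth coefficients}\label{smoothproof}
We return to coverings and prove Theorem~\ref{smooth}. Since $\Lambda_\Xi^p$ is
locally trivial on~$\Xi$, we may omit it from the notation when considering the
leafwise $\dbar$-equation.

\subsection{Proof of (a)}
Let $K\subset M$ be compact. Choose finitely many points $a_i$, relatively
compact neighbourhoods $V_i$ of them covering $\tau(K)$, and sets
$W_i'\Subset W_i\Subset U_{a_i}$ as in Lemma~\ref{semiglobal}, so that
$$K\cap\tau^{-1}(V_i)\subset V_i\times W_i',\qquad
L:=\bigcup_i\overline{V_i}\times\overline{W_i}\subset M,$$
and so that (R) holds for $\overline{W_i'}$ throughout~$V_i$. Take functions
$\chi_i\in C_c^\infty(V_i)$ with sum $1$ near $\tau(K)$. By
Lemma~\ref{semiglobal}(ii) with $G=C^\infty(V_i)$, a smooth closed form of
positive degree near $L$ has a smooth primitive $u_i$ on $V_i\times W_i'$. Then
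$\sum\chi_iu_i$ is a primitive near~$K$.

Next let $s$ be a section of $\EO(E)$ near~$L$, and let $L'\subset M$ be any
compact set. Write $\chi_i$ as a finite sum of functions
$\chi_{ij}\in C_c^\infty(V_{ij})$, where $V_{ij}\subseteq V_i$ is a
neighbourhood of a point $b_{ij}$ so small that
$$L'\cap\tau^{-1}(V_{ij})\subset V_{ij}\times U_{b_{ij}}.$$
On $V_{ij}\times W_i$, the section $s$ is a $C^\infty$ limit of finite sums of
products $\phi(\xi)f(z)$ with $f\in\Gamma(W_i,E)$. By Lemma~\ref{semiglobal}(i)
and~(R), each such $f$ is a uniform limit on $\overline{W_i'}$ of sections
over~$U_{b_{ij}}$. Multiply by $\chi_{ij}$ and add. We find that $s$ is a
$C^\infty$ limit, on a neighbourhood of $K$ independent of~$L'$, of sections
defined near~$L'$.

Given these two statements, the usual Mittag-Leffler argument along an
exhaustion of $M$ shows that the smooth leafwise Dolbeault complex is exact in
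positive degrees. It also shows that $s$ is a limit near $K$ of sections defined
on~$M$. The argument of~\S\ref{gen}, with smooth coefficients, now gives~(a).

\subsection{Proof of (b)}
Suppose (R) fails for $a$ and~$K$. There are then points $a_k\to a$, with
$K\subset U_{a_k}$, for which the elements of $\Gamma(U_a,E)$ that can be
approximated on $K$ from $\Gamma(U_{a_k},E)$ form a proper closed subspace. By
Baire's theorem, there is a single $f\in\Gamma(U_a,E)$ such that
$$\delta_k:=\inf\{\textstyle\sup_K|f-f'|:f'\in\Gamma(U_{a_k},E)\}>0
\quad\mbox{for all }k.$$
Let $\Xi'=\Xi\times\R^e$ have dimension $d>\dim_\C Z$, with $d\geq2$. Identify a
neighbourhood of $(a,0)$ with $\R^d$, so that $(a,0)$ is the origin. After
passing to a subsequence, the points $b_k=(a_k,0)$ satisfy
$1>|b_1|>|b_2|>\cdots$. Choose disjoint closed intervals $I_k\subset(1,2)$
decreasing to~$1$, and let $\Sigma_k$ be the open shell on which $r=|x|$ lies in
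the interior of~$I_k$.

We first put a long spiral in each shell. Let $\theta$ be the polar angle in the
$(x_1,x_2)$-plane. Take $\chi_k\in C_c^\infty(\operatorname{int}I_k)$ equal to
$1$ on an interval~$J_k$, and a smooth $2\pi$-periodic function $\psi$ equal to
$\theta$ near~$0$. In this plane, the form
$$\chi_k(r)\,d\theta+\chi_k'(r)\psi(\theta)\,dr$$
has exterior derivative $\chi_k'(1-\psi')\,dr\wedge d\theta$. Pull it back by
orthogonal projection and cut it off away from the plane, obtaining a form
$\beta_k^0$ with compact support in~$\Sigma_k$. Choose an integer $N_k$ so large
that
$$\beta_k=-\beta_k^0/2\pi N_k\quad\mbox{satisfies}\quad
\|\beta_k\|_{C^k}<\delta_k/k.$$
Let $\gamma_k$ be a smooth plane curve $\theta=\theta_k(r)$, $r\in I_k$, where
$\theta_k$ rises from $0$ to $2\pi N_k$ in the interior of $J_k$ and is
otherwise constant. Then $\beta_k$ is closed near $\gamma_k$ and
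$\int_{\gamma_k}\beta_k=-1$. Hence there is a smooth function $\phi_k$, equal to
$1$ on the inner side of $\Sigma_k$ and to $0$ on the outer side, such that
$$C_k:=\operatorname{supp}(d\phi_k-\beta_k)
\quad\mbox{is a compact subset of }\Sigma_k\setminus\gamma_k.$$

Next we define a map $h$ of $\Xi'$ that collapses the closed unit ball to $0$
and each $C_k$ to~$b_k$. Let $\lambda$ be a continuous non-decreasing function
that vanishes exactly on $[0,1]$, equals $|b_k|$ on~$I_k$, and equals $r$ for
$r\geq2$. For $r>1$ and $\omega\in S^{d-1}$, put
$h(r\omega)=\lambda(r)c_r(\omega)$. Here $c_r$ is a continuous family of
self-maps of the sphere, equal to the identity outside the intervals~$I_k$.
Each $c_r$ consists of a rotation, the collapse of a closed cap to its centre by
a monotone change of latitude, and a second rotation. For the radii occurring
in~$C_k$, we collapse the complement of a very small cap centred on $\gamma_k$
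and send it to $b_k/|b_k|$. Towards the ends of $I_k$ we shrink the collapsed
cap to a point and undo the rotations, as we may since $\mathrm{SO}(d)$ is
connected. Set $h=0$ on the unit ball and extend by the identity outside the
ball of radius~$2$.

Lacher~\cite{la} shows that a proper surjection between manifolds has cell-like
fibres if and only if it is a proper homotopy equivalence over every open set.
In particular, such maps are closed under composition. On $r>1$, the map $h$ is
the composite of $(r,\omega)\mapsto(r,c_r\omega)$ and
$(r,\omega)\mapsto\lambda(r)\omega$, whose fibres are points, discs, or
intervals. Also, $h^{-1}(0)$ is a ball. So $h$ has cell-like fibres, and its
composite $g$ with the projection $\Xi'\to\Xi$ is a change of parameter. We have
$g=a$ on the unit ball and $g=a_k$ on~$C_k$.

Let $\mu$ be a smooth $d$-form on~$\Xi'$, with compact support in the open unit
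ball and integral~$1$. Then $f\mu$ is a smooth cocycle for the new covering.
Suppose $f\mu=d_\eta\alpha$, where $\alpha$ has distribution coefficients
holomorphic in~$z$. Choose an open set $W$ with $K\subset W\Subset U_a$. For
large $k$, the product of $\operatorname{supp}\phi_k$ with $\overline W$ lies in
a fixed compact subset of the new total space. Integration over $\Xi'$ gives,
on~$W$,
$$f=\int\phi_k\,f\mu=-\int\beta_k\wedge\alpha-\int(d\phi_k-\beta_k)\wedge\alpha.$$
The last term extends holomorphically to $U_{a_k}$, because $g=a_k$ on~$C_k$.
Since $\alpha$ has finite order near a compact set, there are $C$ and $l$,
independent of~$k$, such that for large $k$
$$\delta_k\leq\sup_K\Big|\int\beta_k\wedge\alpha\Big|
\leq C\|\beta_k\|_{C^l}\leq C\delta_k/k.$$
This is impossible, and (b) follows.

\subsection{Proof of (c)}
Suppose $M$ is Cartan and $K\subset U_a$ is compact. Take a compact
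neighbourhood $V$ of $a$ with $V\times K\subset M$. The hull of $V\times K$ is
compact, and its slice over $\xi\in V$ contains the holomorphic hull of $K$
in~$U_\xi$. For $\xi$ near~$a$, the latter therefore lies in~$U_a$. The
Oka--Weil theorem in $U_\xi$ now gives~(R).

Conversely, assume~(R). By the proof of~(a), the restrictions of $\Gamma(M,\EO)$
are dense in each $\cO(U_\xi)$. Together with the smooth functions on~$\Xi$,
they therefore separate points and give local coordinates. Let $K\subset M$ be
compact, with slices~$K_\xi$ and hull~$\widehat K$. Density and multiplication
by bump functions of $\xi$ show that the slice of $\widehat K$ over $\xi$ is the
holomorphic hull $\widehat K_\xi$ of $K_\xi$ in~$U_\xi$.

Fix $a\in\tau(K)$ and a compact neighbourhood $L\subset U_a$ of~$\widehat K_a$.
Since $\widehat K$ is closed in~$M$, for $\xi$ near $a$ we have
$L\subset U_\xi$, $K_\xi\subset L$, and
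$\widehat K_\xi\cap\partial L=\emptyset$. Apply the Oka--Weil theorem to the
function equal to $0$ near $\widehat K_\xi\cap L$ and to $1$ near
$\widehat K_\xi\setminus L$. It shows that $\widehat K_\xi\subset L$. As
$\tau(K)$ is compact, so is~$\widehat K$, and $M$ is Cartan.\qed

\end{document}
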